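\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\cl}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cp}{\mathrm{cap}_{p}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A two-sided Wiener estimate]{A two-sided Wiener estimate and the characterization of global H\"older solvability}
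\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J92; 35J25; 31C45; 31B25}
\keywords{potential theory, $p$-Laplacian, Wiener criterion, boundary regularity, Hardy inequality}

\begin{abstract}
We determine, up to constant factors in the exponent, how fast solutions of $p$-Laplace type equations decay at the boundary of an arbitrary open set.
The rate is a Wiener sum taken along the cheapest curve that leaves a given ball.
From this we derive necessary and sufficient conditions for H\"older regularity of a boundary point and for global H\"older solvability of Poisson equations with measure data.
Both properties depend on the operator only through $p$.
To our knowledge, the results are new even for the Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

This paper identifies the open sets on which equations of $p$-Poisson type have globally H\"older continuous solutions.
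The main tool is a two-sided estimate of boundary decay which needs no assumption on the set.

Let $\Omega \subsetneq \R^{n}$ be open, $n \ge 2$, and let $1 < p \le n$. We study the problem
\begin{equation}\label{eqn:DE}
\begin{cases}
- \dv \A(x, \nabla u) = \nu & \text{in } \Omega, \\
u = f & \text{on } \partial \Omega.
\end{cases}
\end{equation}
Here $\A \colon \R^{n} \times \R^{n} \to \R^{n}$ is a Carath\'eodory function such that
\begin{equation}\label{eqn:structure}
\begin{gathered}
\A(x, z) \cdot z \ge |z|^{p}, \qquad |\A(x, z)| \le L |z|^{p - 1}, \\
(\A(x, z) - \A(x, z')) \cdot (z - z') > 0 \quad (z \neq z').
\end{gathered}
\end{equation}
We measure the size of the complement of $\Omega$ in a ball $B$ by
\[
\theta(B) := \left( \frac{\cp(\cl{B} \setminus \Omega, 2B)}{\cp(\cl{B}, 2B)} \right)^{1/(p-1)} \in [0, 1],
\]
where $\cp$ is the variational $p$-capacity.
Let $\D_{R}$ be the family of half-open dyadic cubes $Q$ with side length $\ell(Q) \le R$.
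Let $B_{Q}$ be the ball concentric with $Q$ of radius $\diam Q$, and put $\theta(Q) := \theta(B_{Q})$.
We define the \emph{Wiener sum of a set} $F$ by
\[
\W_{R}(F) := \sum_{Q \in \D_{R}, \ Q \cap F \neq \emptyset} \theta(Q).
\]
When $F$ is a point, this is the classical Wiener sum. We use it for curves. For $x \in \Omega$, the \emph{escape sum} is
\[
\E(x, R) := \inf \{ \W_{R}(\gamma) \colon \gamma \text{ is a curve in } \Omega \text{ from } x \text{ to } \partial B(x, R) \},
\]
with $\inf \emptyset = \infty$. It is nondecreasing in $R$ and does not involve $\A$.

Put $K = \cl{B(x, R)} \setminus \Omega$.
Let $u$ solve $\dv \A(\cdot, \nabla u) = 0$ in $B(x, 2R) \setminus K$ with Sobolev boundary values $0$ on $K$ and $1$ on $\partial B(x, 2R)$, and set $\omega(x, R) := u(x)$.
For the Laplacian, this is the probability that Brownian motion started at $x$ leaves $B(x, 2R)$ without hitting $K$.

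\begin{theorem}\label{thm:main}
There is a constant $C = C(n, p, L)$ such that, for every open set $\Omega$, every $x \in \Omega$ and every $R > 0$,
\[
\frac{1}{C} \exp\bigl( - C \, \E(x, 3R) \bigr)
\le \omega(x, R) \le
C \exp\Bigl( - \frac{1}{C} \, \E(x, R/2) \Bigr).
\]
\end{theorem}

The two constants in the exponents cannot be made equal, because the decay exponent at the vertex of a cone depends on the operator.
There is also a global version. The function $g$ in it is comparable to the Green function away from the pole.

\begin{theorem}\label{thm:green}
Let $\Omega$ be bounded and connected. Let $x_{0} \in \Omega$, $r = \dist(x_{0}, \partial \Omega)/4$ and $R = 2 \diam \Omega$.
Let $g \in W_{0}^{1,p}(\Omega)$ equal $1$ on $\cl{B(x_{0}, r)}$ and solve $\dv \A(\cdot, \nabla g) = 0$ in the rest of $\Omega$.
For $x \in \Omega$, the quantities
\[
\log \frac{R}{r} + \log \frac{1}{g(x)}
\quad \text{and} \quad
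\log \frac{R}{r} + \inf_{\gamma} \W_{R}(\gamma)
\]
are comparable, with constants depending only on $n$, $p$ and $L$. Here $\gamma$ runs over the curves in $\Omega$ from $x$ to $x_{0}$.
\end{theorem}

For the rest of this subsection, $\Omega$ is bounded.
Let $Hf$ be the generalized solution of \eqref{eqn:DE} with $\nu = 0$.
It is the Sobolev solution when $f$ is Lipschitz, and it is defined by uniform approximation when $f \in C(\partial \Omega)$.
We call $\xi \in \partial \Omega$ \emph{H\"older regular} if, for every H\"older continuous $f$, there is $\alpha > 0$ such that $Hf(x) - f(\xi) = O(|x - \xi|^{\alpha})$ as $x \to \xi$.

\begin{theorem}\label{thm:point}
A point $\xi \in \partial \Omega$ is H\"older regular if and only if there is $a \in (0, 1)$ such that
\begin{equation}\label{eqn:point}
\E(x, |x - \xi|^{a}) \ge a \log \frac{1}{|x - \xi|} \quad \text{for all } x \in \Omega \text{ near } \xi.
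\end{equation}
In particular, all operators satisfying \eqref{eqn:structure} with the same $p$ have the same H\"older regular points.
\end{theorem}

Write $\delta(x) = \dist(x, \partial \Omega)$, and let $m$ be the Lebesgue measure.
For a signed Radon measure $\nu$ on $\Omega$, we consider two Morrey conditions. Each is required to hold for some $M$ and some $\lambda \in (n - p, n]$:
\begin{align}
|\nu|(\Omega \cap B(x, r)) & \le M r^{\lambda} && (x \in \Omega, \ r > 0), \label{eqn:global}
\\
|\nu|(B(x, r)) & \le M r^{\lambda} && (x \in \Omega, \ 0 < r < \delta(x)/2). \label{eqn:interior}
\end{align}
We call \eqref{eqn:DE} \emph{H\"older solvable} if, for some $\alpha > 0$, it has a weak solution $u \in W^{1,p}_{\loc}(\Omega) \cap C^{\alpha}(\cl{\Omega})$ with $u = f$ on all of $\partial \Omega$.
Such a solution is unique by the comparison principle.

\begin{theorem}\label{thm:solvability}
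The following are equivalent.
\begin{enumerate}
\item[(a)] There is $a \in (0, 1)$ such that $\E(x, \delta(x)^{a}) \ge a \log (1/\delta(x))$ whenever $\delta(x)$ is sufficiently small.
\item[(b)] \eqref{eqn:DE} is H\"older solvable for $\nu = m$ and $f = 0$.
\item[(c)] \eqref{eqn:DE} is H\"older solvable for every $\nu$ satisfying \eqref{eqn:global} and every H\"older continuous $f$.
\end{enumerate}
The following are also equivalent.
\begin{enumerate}
\item[(a$'$)] Condition {\rm (a)} holds, and for each $0 < t < p$ there is $C_{t}$ such that
\begin{equation}\label{eqn:weak_hardy}
\int_{\Omega} |\varphi|^{p} \delta^{-t} \, dx \le C_{t} \int_{\Omega} |\nabla \varphi|^{p} \, dx \quad (\varphi \in C_{c}^{\infty}(\Omega)).
\end{equation}
\item[(b$'$)] \eqref{eqn:DE} is H\"older solvable for $\nu = \delta^{-t} m$ and $f = 0$ whenever $0 \le t < p$.
\item[(c$'$)] \eqref{eqn:DE} is H\"older solvable for every $\nu$ satisfying \eqref{eqn:interior} and every H\"older continuous $f$.
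\end{enumerate}
\end{theorem}

We do not determine the optimal H\"older exponent, which does depend on $\A$.

\subsection{Background and contribution of the paper}

Continuity at a boundary point is decided by the Wiener sum of that point.
For linear operators with measurable coefficients, this is the theorem of Littman, Stampacchia and Weinberger \cite{LSW}.
For quasilinear operators, sufficiency is due to Maz'ya \cite{M70} and Gariepy and Ziemer \cite{GZ}, and necessity for all $p$ is due to Kilpel\"ainen and Mal\'y \cite{KM}.

The quantitative side of the theory is less complete.
Maz'ya's estimate bounds $\omega(x, R)$ by $C \exp(- \W_{R}(\{ x \})/C)$.
It gives H\"older regularity of $\xi$ when
\begin{equation}\label{eqn:density}
\liminf_{r \to 0} \frac{1}{\log(1/r)} \int_{r}^{1} \theta(B(\xi, t)) \, \frac{dt}{t} > 0.
\end{equation}
However, the estimate cannot be reversed, and \eqref{eqn:density} is not necessary.
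The Wiener sum of a point records how much of the complement is present at each scale, but it does not record how well the complement separates one scale from the next.
For this circle of questions see Maz'ya \cite{M84, M18}; the first of these papers improves the upper bound for harmonic functions.
Carleson and Totik \cite{CT} and To\'okos \cite{To} showed that a condition of the type \eqref{eqn:density} does characterize H\"older continuity of the classical Green function under additional geometric hypotheses, such as an interior cone condition.

Theorem \ref{thm:main} shows that a lower bound becomes true in every open set once the point is replaced by a curve.
Example \ref{exa:spheres} gives two domains whose densities $\theta(B(0, t))$ are comparable at all scales, while the origin is H\"older regular for only one of them.

The proof borrows several ideas.
We pass between cubes with a Harnack inequality that allows an exceptional set, as Aikawa \cite{A14} did for harmonic functions.
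We go around obstacles by a cycle space argument in the spirit of Tim\'ar \cite{Ti}.
For the upper bound we use Agmon's exponential weights \cite{Ag} and a Hardy inequality with a capacitary distance.
An inequality of this kind was proposed for $p = 2$ in \cite{M18}.
We prove the version we need by Wannebo's method \cite{Wa} and claim no priority for it.
Agmon's method loses a fixed factor at every scale. We remove this loss by a stopping time argument.

\subsection{Comparison with known results}

Our starting point is the theorem of Hara \cite{H23}.
It proves (c$'$) for $f = 0$, with an explicit estimate, under the capacity density condition
\begin{equation}\label{eqn:CDC}
\inf \{ \theta(B(\xi, t)) \colon \xi \in \partial \Omega, \ t > 0 \} > 0.
\end{equation}
This condition is necessary for certain scale-invariant estimates; see \cite[Theorem 3.5]{H23} and \cite{H26}.
Up to removable boundary points, it is also necessary for $H$ to preserve a H\"older exponent \cite{A02, AS}.
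It is not necessary for H\"older solvability itself, and Theorem \ref{thm:solvability} gives its exact replacement.

Under \eqref{eqn:CDC}, the infimum in Theorem \ref{thm:green} is essentially the quasihyperbolic distance.
For linear equations, exponential decay in that distance goes back to the strong barriers of Ancona \cite{An}.
Shen \cite{Sh} proved two-sided exponential estimates of a similar form for Schr\"odinger operators whose potentials satisfy doubling and scale-invariant Kato conditions.
We assume no such regularity of the complement.
In uniform domains, the recent boundary Harnack principle \cite{H26b} compares two $p$-harmonic functions up to a constant factor.
Our estimates hold only up to powers, but they are geometric, they apply to all open sets, and they compare different operators.

\subsection*{Organization of the paper}
Section \ref{sec:pre} collects standard estimates.
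Section \ref{sec:chain} converts curves into chains of cubes and back.
Sections \ref{sec:lower} and \ref{sec:upper} contain the lower and upper bounds, from which Theorems \ref{thm:main} and \ref{thm:green} follow.
Theorems \ref{thm:point} and \ref{thm:solvability} are proved in Section \ref{sec:holder}.
Section \ref{sec:examples} gives examples.

\subsection*{Notation}
We write $tB$ for the concentric dilate of a ball $B$, and $|F|$ for the Lebesgue measure of $F$.
We put $B_{Q}^{*} := 8 B_{Q}$ and $\theta^{*}(Q) := \theta(B_{Q}^{*})$.
The words \emph{solution}, \emph{subsolution} and \emph{supersolution} refer to $- \dv \A(\cdot, \nabla u) = 0$ unless a right-hand side is mentioned.
In Sections \ref{sec:pre}--\ref{sec:upper}, the positive constants $c$ and $C$ depend only on $n$, $p$, $L$ and on any parameters indicated.

\section{Preliminaries}\label{sec:pre}

We use three standard facts about capacity; see \cite[Chapter 2]{HKM} and \cite{M11}.
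Let $B$ be a ball of radius $r$.
First, if $B \subset B'$ and $B'$ has radius at most $Kr$, then
\begin{equation}\label{eqn:compare}
\theta(B) \le C_{K} \theta(B').
\end{equation}
Second, if $\theta(B) < \kappa$, then there is a Lipschitz function $\psi$ with compact support in $2B$ such that
\begin{equation}\label{eqn:psi}
0 \le \psi \le 1, \quad \psi = 1 \text{ near } \cl{B} \setminus \Omega, \quad
\int (|\nabla \psi|^{p} + r^{-p} \psi^{p}) \, dx \le C \kappa^{p-1} r^{n-p}.
\end{equation}
In particular, $|B \setminus \Omega| \le C \theta(B)^{p-1} |B|$.
Third, every Lipschitz function $\varphi$ vanishing on $\cl{B} \setminus \Omega$ satisfies Maz'ya's inequality
\begin{equation}\label{eqn:poincare}
\theta(B)^{p-1} \int_{2B} |\varphi|^{p} \, dx \le C r^{p} \int_{2B} |\nabla \varphi|^{p} \, dx.
\end{equation}

\begin{lemma}\label{lem:dilation}
If $F \subset \cl{B(x, R)}$ and $K \ge 0$, then
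\[
\sum_{Q \in \D_{R}, \ \dist(Q, F) \le K \ell(Q)} \theta^{*}(Q) \le C_{K} (1 + \W_{R}(F)).
\]
\end{lemma}

\begin{proof}
There is $k = k(n, K)$ such that each $Q$ in the sum satisfies $B_{Q}^{*} \subset B_{P}$ for some dyadic cube $P$ of side $2^{k} \ell(Q)$ meeting $F$.
Then $\theta^{*}(Q) \le C_{K} \theta(P)$, and each $P$ is used at most $C_{K}$ times.
At most $C_{K}$ of the cubes $Q$ have $2^{k} \ell(Q) > R$.
\end{proof}

The operator $\A$ need not be homogeneous. The following familiar device (compare \cite{IS}) lets us use the theory of \cite{HKM} nevertheless.

\begin{lemma}\label{lem:homogeneous}
Given $u \in W^{1,p}_{\loc}$, there is a measurable symmetric matrix field $G$ on $\R^{n}$ with $cI \le G \le CI$ such that
\[
\A_{u}(x, z) := (G(x) z \cdot z)^{(p-2)/2} G(x) z
\]
satisfies $\A_{u}(\cdot, \nabla u) = \A(\cdot, \nabla u)$ a.e.
\end{lemma}

\begin{proof}
Where $z = \nabla u(x) \neq 0$, put
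\[
e = \frac{z}{|z|}, \quad s = (\A(x, z) \cdot z)^{1/p}, \quad v = s^{1-p} \A(x, z), \quad G = v \otimes v + I - e \otimes e.
\]
Then $Gz = sv$ and $Gz \cdot z = s^{2}$. Ellipticity follows from $v \cdot e \ge 1$ and $|v| \le L$. Elsewhere put $G = I$.
\end{proof}

The operator $\A_{u}$ is odd and $(p-1)$-homogeneous, and a constant multiple of it satisfies \eqref{eqn:structure} with a larger $L$. Moreover,
\begin{equation}\label{eqn:strong}
(\A_{u}(x, z) - \A_{u}(x, z')) \cdot (z - z') \ge c (|z| + |z'|)^{p-2} |z - z'|^{2}.
\end{equation}

\begin{definition}
For a bounded open set $D$, let $\Sub(D)$ be the class of continuous solutions $u \in W^{1,p}(\Omega \cap D)$ such that $0 \le u \le 1$ and $u \eta \in W_{0}^{1,p}(\Omega \cap D)$ for all $\eta \in C_{c}^{\infty}(D)$.
We extend such functions by zero to $D \setminus \Omega$.
\end{definition}

The extension is a subsolution in $D$, as one sees by testing with $\eta \min\{ u/s, 1 \}$ and letting $s \to 0$.
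The next lemma consists of the local maximum estimate and Maz'ya's growth lemma; see \cite{M70, GZ} and \cite[Chapters 3 and 6]{HKM}.

\begin{lemma}\label{lem:growth}
If $u \in \Sub(D)$ and $4B \Subset D$, then
\[
\sup_{B} u^{p} \le C \fint_{2B} u^{p} \, dx
\quad \text{and} \quad
\sup_{B} u \le e^{- c \theta(B)} \sup_{4B} u.
\]
\end{lemma}

Suppose that $u > 0$ is continuous and $- \dv \A(\cdot, \nabla u) \ge \nu \ge 0$ in $\Omega$.
Let $\zeta \ge 0$ be Lipschitz with compact support in $\Omega$.
Testing with $\zeta^{p} u^{1-p}$ gives
\begin{equation}\label{eqn:log}
\int \zeta^{p} |\nabla \log u|^{p} \, dx + \int \zeta^{p} u^{1-p} \, d\nu \le C \int |\nabla \zeta|^{p} \, dx.
\end{equation}

Finally, consider an operator as in Lemma \ref{lem:homogeneous} and a compact subset $K$ of a ball $B_{0}$.
The \emph{potential} $\phi \in W_{0}^{1,p}(B_{0})$ of $K$ equals $1$ quasieverywhere on $K$ and is a solution in $B_{0} \setminus K$.
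It is a supersolution in $B_{0}$ with $0 \le \phi \le 1$, and its Riesz measure $\mu$ is carried by $K$.
We take $\phi$ lower semicontinuously regularized.

\begin{lemma}\label{lem:potential}
We have $\int |\nabla \phi|^{p} \, dx + \mu(B_{0}) \le C \cp(K, B_{0})$.
If $2B \subset B_{0}$, then $\mu(\cl{B}) \le C \cp(K \cap \cl{B}, 2B)$.
If $B(z, 3r) \subset B_{0}$, then
\begin{equation}\label{eqn:wolff}
\phi(z) \le C \inf_{B(z, r)} \phi + C \int_{0}^{2r} \left( \frac{\mu(B(z, t))}{t^{n-p}} \right)^{1/(p-1)} \frac{dt}{t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi \ge 0$ be Lipschitz with compact support in $B_{0}$.
Testing with $(1 - \phi) \psi^{p}$ gives $\int \psi^{p} |\nabla \phi|^{p} \, dx \le C \int |\nabla \psi|^{p} \, dx$.
Hence $\int \psi^{p} \, d\mu \le C \int |\nabla \psi|^{p} \, dx$, which yields both bounds for $\mu$.
Testing with $\phi$ bounds the energy.
Inequality \eqref{eqn:wolff} is \cite[Theorem 1.6]{KM}.
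\end{proof}

\section{Chains of thin cubes}\label{sec:chain}

This section does not involve the equation. Fix $R > 0$ and $\epsilon \in (0, 1)$.

\begin{definition}
A cube $Q \in \D_{R}$ is \emph{thick} if $\theta^{*}(Q) > \epsilon$, and \emph{thin} otherwise.
Two distinct cubes are \emph{adjacent} if one is the parent of the other, or if they have the same size and their closures meet.

A \emph{chain from $x$} is a sequence of distinct thin cubes $Q_{0}, \dots, Q_{k} \in \D_{R}$ such that $x \in Q_{0}$ and consecutive cubes are adjacent.
The step from $Q_{i}$ to $Q_{i+1}$ is \emph{free} if $x \in Q_{i}$ and $Q_{i+1}$ is the parent of $Q_{i}$.
The \emph{cost} of the chain is the number of steps that are not free.

Two points $y, y' \in \Omega$ are \emph{linked} if there is a dyadic length $\ell \le R$ such that $|y - y'| \le \ell$ and no thick cube of side at most $\ell$ contains $y$ or $y'$.
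\end{definition}

Every cube adjacent to $Q$ lies in the closure of $\frac{3}{2} B_{Q}$.
A thick cube containing $y \in \Omega$ has side at least $c \delta(y)$.
Therefore the endpoints of a curve in $\Omega$ are joined by a finite sequence of consecutively linked points of the curve.

\begin{proposition}\label{prop:chain}
Let $x = y_{0}, y_{1}, \dots, y_{J} = y$ be consecutively linked points of $\Omega \cap \cl{B(x, R)}$.
Let $N$ be the number of thick cubes containing at least one $y_{j}$, and let $0 < r \le R$.
Then there is a chain from $x$ of cost at most $C(N + \log(2R/r))$ whose first cube is as small as we wish and whose last cube lies in $B(y, r)$.
\end{proposition}

\begin{proof}
Adjacency makes $\D_{R}$ a graph of bounded degree.
We identify a walk in this graph with a flow, that is, an antisymmetric integer-valued function on oriented edges. Staying at a vertex contributes nothing.

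Let $Q(j, \ell)$ be the dyadic cube of side $\ell$ containing $y_{j}$.
Let $\ell_{j}$ be a length linking $y_{j-1}$ and $y_{j}$.
For $\ell \ge \ell_{j}$, the cubes $Q(j-1, \ell)$ and $Q(j, \ell)$ are equal or adjacent.
Let $\ell^{*}$ be the largest dyadic length not exceeding $R$, and take any dyadic $\ell_{*} \le \min_{j} \ell_{j}$ with $\sqrt{n} \, \ell_{*} < r$.

We define two walks from $Q(0, \ell_{*})$ to $Q(J, \ell_{*})$.
For $j = 1, \dots, J$ in turn, the walk $\alpha$ ascends from $Q(j-1, \ell_{*})$ to $Q(j-1, \ell_{j})$, moves to $Q(j, \ell_{j})$, and descends to $Q(j, \ell_{*})$.
It visits only thin cubes.
The walk $\beta$ ascends to $Q(0, \ell^{*})$, passes through $Q(1, \ell^{*}), \dots, Q(J, \ell^{*})$, and descends to $Q(J, \ell_{*})$.
By telescoping, $\beta - \alpha$ is the sum of the cycles
\[
Q(j-1, \ell) \to Q(j-1, 2\ell) \to Q(j, 2\ell) \to Q(j, \ell) \to Q(j-1, \ell)
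\]
over $1 \le j \le J$ and $\ell_{j} \le \ell < \ell^{*}$.
Let $Z'$ be the sum of those cycles that have a thick vertex, and let $Z''$ be the sum of the others. Then
\[
\Phi := \alpha + Z'' = \beta - Z'
\]
is a finitely supported unit flow from $Q(0, \ell_{*})$ to $Q(J, \ell_{*})$.
Hence these cubes are joined by a simple path along oriented edges on which $\Phi > 0$.
By the first expression for $\Phi$, the path has only thin vertices.
Stop it at the first cube contained in $B(y, r)$.

By the second expression, each step either is a step of $\beta$, in the same direction, or lies on a cycle with a thick vertex.
There are at most $CN$ edges of the latter kind.
The ascending steps of $\beta$ are free.
At most $C$ edges join cubes of side $\ell^{*}$ that meet $\cl{B(x, R)}$.
A descending step of $\beta$ that we use starts at a cube which contains $y$ and has diameter at least $r$. There are at most $C \log(2R/r)$ such cubes.
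\end{proof}

\begin{proposition}\label{prop:curve}
There is $\epsilon_{1} = \epsilon_{1}(n, p) > 0$ with the following property.
Let $\epsilon \le \epsilon_{1}$, and let $Q_{0}, \dots, Q_{k}$ be a chain from $x$ of cost $N$ with $B_{Q_{0}}^{*} \subset \Omega$.
Then some curve $\gamma$ in $\Omega$ from $x$ to a point of $Q_{k}$ satisfies
\[
\W_{R}(\gamma) \le C \bigl( 1 + N + \W_{R}(\{ x \}) \bigr).
\]
\end{proposition}

The curve is made of segments supplied by the next lemma.

\begin{lemma}\label{lem:segment}
Let $Q$ and $Q'$ be adjacent, and let $\theta^{*}(Q) < \kappa \le 2 \epsilon_{1}$, where $\epsilon_{1}$ is small.
Choose $z \in Q$ and $z' \in Q'$ independently and uniformly.
With probability at least $0.99$, the segment $I = [z, z']$ lies in $\Omega$ and satisfies $\W_{\ell(Q)}(I) \le C \kappa$.
\end{lemma}

\begin{proof}
We may assume $\ell(Q) = 1$. Take $\psi$ as in \eqref{eqn:psi} for $B_{Q}^{*}$.
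If $P \in \D_{1}$ meets $I$, then $2B_{P} \subset B_{Q}^{*}$. Put
\[
e(P) := \ell(P)^{p-n} \int_{2B_{P}} |\nabla \psi|^{p} \, dx,
\qquad
X_{j} := \sum_{\ell(P) = 2^{-j}, \ P \cap I \neq \emptyset} e(P).
\]
For each $\tau \in [0, 1]$, the random point $z + \tau(z' - z)$ has density at most $C$.
If $I$ meets a cube $P$ of side $2^{-j}$, this point lies in $B_{P}$ for a set of $\tau$ of measure at least $c 2^{-j}$.
So $I$ meets $P$ with probability at most $C 2^{-j(n-1)}$, and the mean of $X_{j}$ is at most $C 2^{-j(p-1)} \kappa^{p-1}$.
Thus, with probability at least $0.99$,
\begin{equation}\label{eqn:X}
X_{j} \le C (1 + j)^{2} 2^{-j(p-1)} \kappa^{p-1} \quad \text{for all } j \ge 0.
\end{equation}

Assume \eqref{eqn:X}, and let $P \in \D_{1}$ meet $I$.
Applying the Poincar\'e inequality to the ancestors of $P$, we get
\[
\fint_{2B_{P}} \psi \, dx \le C \kappa^{(p-1)/p} + C \sum_{j \ge 0} X_{j}^{1/p} \le \frac{1}{2}
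\]
if $\epsilon_{1}$ is small. Hence $\psi \le 1/2$ on $I$, and so $I \subset \Omega$.
After multiplication by a cutoff, $2(\psi - \fint_{2B_{P}} \psi \, dx)$ is admissible for $\cp(\cl{B_{P}} \setminus \Omega, 2B_{P})$.
Therefore $\theta(P)^{p-1} \le C e(P)$.
At most $C 2^{j}$ cubes of side $2^{-j}$ meet $I$, so H\"older's inequality gives
\[
\W_{1}(I) \le C \sum_{j \ge 0} 2^{j (p-2)_{+}/(p-1)} X_{j}^{1/(p-1)} \le C \kappa. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
Apply Lemma \ref{lem:segment} to $Q_{i}$ and $Q_{i+1}$ with $\kappa_{i} = \theta^{*}(Q_{i}) + 2^{-i} \epsilon_{1}$.
Call $z \in Q_{i}$ good if its conclusion holds for at least nine tenths of the points $z' \in Q_{i+1}$.
At least nine tenths of $Q_{i}$ is good.
We can therefore choose points $z_{i} \in Q_{i}$ successively, good for $i < k$, so that the conclusion holds for every $I_{i} = [z_{i}, z_{i+1}]$.
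Let $\gamma$ be the polygon $x, z_{0}, \dots, z_{k}$.
A cube meeting $[x, z_{0}]$ either contains $x$ or has $\theta = 0$.

At most $N$ of the cubes $Q_{i}$ fail to contain $x$. Hence, by Lemma \ref{lem:dilation},
\[
\sum_{i} \W_{\ell(Q_{i})}(I_{i}) \le C \sum_{i} \kappa_{i} \le C (1 + N + \W_{R}(\{ x \})).
\]
By the same lemma, the cubes $P$ with $\dist(x, P) \le 5 \diam P$ contribute at most $C(1 + \W_{R}(\{ x \}))$ to $\W_{R}(\gamma)$.

It remains to count the cubes $P$ with $\dist(x, P) > 5 \diam P$ that meet some $I_{i}$ with $\ell(Q_{i}) < \ell(P)$.
For such $P$ and $i$ we have $\dist(Q_{i}, P) \le \diam P$.
Say that $Q_{j}$ is \emph{close} to $P$ if $\ell(Q_{j}) \le \ell(P)$ and $\dist(Q_{j}, P) \le 4 \diam P$.
A close cube does not contain $x$.
Let $i'$ be minimal such that $Q_{i'}, \dots, Q_{i}$ are all close to $P$. Then $i' > 0$.
Since $Q_{i'-1}$ is not close, either $\ell(Q_{i'}) = \ell(P)$, or the diameters of $Q_{i'}, \dots, Q_{i}$ add up to more than $3 \diam P$. In both cases,
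\[
1 \le \sum_{Q_{j} \text{ close to } P} \frac{\ell(Q_{j})}{\ell(P)}.
\]
Now sum over $P$. Each $Q_{j}$ that does not contain $x$ contributes a geometric series bounded by $C$. So there are at most $CN$ such cubes $P$.
\end{proof}

\section{Lower bounds for supersolutions}\label{sec:lower}

We prove that positivity propagates along any curve, at a price given by its Wiener sum.

\begin{theorem}\label{thm:lower}
Let $u \ge 0$ be a continuous supersolution in $\Omega$, and let $\gamma \subset \Omega \cap \cl{B(x, R)}$ be a curve from $x$ to $y$.
Then, for $0 < r \le R$,
\begin{equation}\label{eqn:lower}
u(x) \ge \left( \frac{r}{2R} \right)^{C} e^{- C \W_{R}(\gamma)} \inf_{\Omega \cap B(y, r)} u.
\end{equation}
If $- \dv \A(\cdot, \nabla u) \ge 1$ in $\Omega$ and $|x - y| = R$, then
\begin{equation}\label{eqn:torsion}
u(x) \ge c R^{p/(p-1)} e^{- C \W_{R}(\gamma)}.
\end{equation}
\end{theorem}

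By adding a small constant, we may assume $u > 0$ in $\Omega$.
Put $u = 0$ outside $\Omega$, so that $u$ is lower semicontinuous on $\R^{n}$. Define the median
\[
\med(Q) := \max \{ a \ge 0 \colon |Q \cap \{ u \ge a \}| \ge |Q|/2 \}.
\]

\begin{lemma}\label{lem:harnack}
There are $\epsilon_{0}, c_{0} \in (0, 1)$, depending only on $n$, $p$ and $L$, such that the following hold whenever $\theta^{*}(Q) \le \epsilon_{0}$.
\begin{enumerate}
\item[(i)] If $Q'$ is adjacent to $Q$, then $\med(Q') \ge c_{0} \med(Q)$.
\item[(ii)] If $Q' \subset Q$ is dyadic and $\sum_{Q' \subset P \subset Q} \theta^{*}(P) \le \epsilon_{0}$, then $\med(Q') \ge c_{0} \med(Q)$.
\item[(iii)] If $- \dv \A(\cdot, \nabla u) \ge 1$, then $\med(Q) \ge c_{0} \ell(Q)^{p/(p-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, assume $\ell(Q) = 1$. In this proof $C$ does not depend on $\epsilon_{0}$.
For small $\epsilon_{0}$ we have $|Q \setminus \Omega| < 1/2$, so $a := \med(Q) > 0$.
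Take $\psi$ as in \eqref{eqn:psi} for $B_{Q}^{*}$ and $\kappa = 2 \epsilon_{0}$.
Take a standard cutoff $\eta \in C_{c}^{\infty}(B_{Q}^{*})$ equal to $1$ on $4B_{Q}$.
Then \eqref{eqn:log} applies to $\zeta = (1 - \psi) \eta$, and its right-hand side is at most $C$.
The set $Q \cap \{ u \le a \} \cap \{ \psi \le 1/2 \}$ lies in $\Omega$ and has measure at least $1/4$. This proves (iii).

Put $T = 1/\epsilon_{0}$ and
\[
w := \psi + (1 - \psi) \min \{ 1, T^{-1} \log_{+}(a/u) \} \quad \text{on } 4B_{Q}.
\]
By \eqref{eqn:log}, $\int_{4B_{Q}} |\nabla w|^{p} \, dx \le C(\epsilon_{0}^{p-1} + T^{-p}) \le C \epsilon_{0}^{p-1}$.
Since $w = \psi$ on at least half of $Q$, the Poincar\'e inequality gives the same bound for $\int_{4B_{Q}} w^{p} \, dx$.
The function $w$ is continuous and equals $1$ on the compact set $Z := \cl{2B_{Q}} \cap \{ u \le e^{-T} a \}$. Consequently,
\begin{equation}\label{eqn:Z}
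|Z| + \cp(Z, 4B_{Q}) \le C \epsilon_{0}^{p-1}.
\end{equation}
This proves (i).

For (ii), put
\[
K_{0} := (\cl{2B_{Q}} \setminus \Omega) \cup (Z \cap \partial (2B_{Q})) \subset Z.
\]
Let $K$ be a small compact neighborhood of $K_{0}$.
Let $\phi$ be the $\A_{u}$-potential of $K$ in $4B_{Q}$, with Riesz measure $\mu$.
The function $(e^{-T} a (1 - \phi) - u)_{+}$ vanishes near $K_{0}$ and near $\partial (2B_{Q})$.
Its restriction to $\Omega \cap 2B_{Q}$ therefore has compact support. Testing with it gives
\begin{equation}\label{eqn:u_phi}
u \ge e^{-T} a (1 - \phi) \quad \text{a.e. in } 2B_{Q}.
\end{equation}

If $Q' \subset P \subset Q$, then $B_{P} \subset B_{Q}$, and so $K_{0} \cap \cl{B_{P}} = \cl{B_{P}} \setminus \Omega$.
Capacity is continuous along decreasing sequences of compact sets.
Hence, if $K$ is close enough to $K_{0}$, Lemma \ref{lem:potential} and \eqref{eqn:Z} give
\[
\int |\nabla \phi|^{p} \, dx + \mu(4B_{Q}) \le C \epsilon_{0}^{p-1},
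\qquad
\sum_{Q' \subset P \subset Q} \left( \frac{\mu(B_{P})}{\ell(P)^{n-p}} \right)^{1/(p-1)} \le C \epsilon_{0}.
\]
For $z \in Q'$, apply \eqref{eqn:wolff} with $r = \diam Q$.
Since $B(z, t) \subset B_{P}$ for $t \le (\diam P)/2$, we obtain
\[
\phi(z) \le C \epsilon_{0}^{(p-1)/p} + C V(z),
\qquad
V(z) := \sum_{i \ge 1} \left( \frac{\mu(B(z, t_{i}))}{t_{i}^{n-p}} \right)^{1/(p-1)},
\]
where $t_{i} = 2^{-i} \diam Q'$.
By Fubini's theorem, $\fint_{Q'} \mu(B(z, t_{i})) \, dz \le C 2^{-in} \mu(B_{Q'})$.
With $s = \min\{ 1, p - 1 \}$, Jensen's inequality yields
\[
\fint_{Q'} V^{s} \, dz \le C \sum_{i \ge 1} (2^{-ip} \epsilon_{0}^{p-1})^{s/(p-1)} \le C \epsilon_{0}^{s}.
\]
So $\phi \le 1/2$ on at least half of $Q'$ if $\epsilon_{0}$ is small. Now (ii) follows from \eqref{eqn:u_phi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $\epsilon = \epsilon_{0}/4$ in Section \ref{sec:chain}, and put $\Lambda = \W_{R}(\gamma) + \log(2R/r)$.
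By Lemma \ref{lem:dilation}, at most $C \Lambda$ thick cubes meet $\gamma$.
Proposition \ref{prop:chain} gives a chain $Q_{0}, \dots, Q_{k}$ from $x$ of cost at most $C \Lambda$ with $Q_{k} \subset B(y, r)$.
We take $Q_{0}$ so small that $\med(Q_{0}) \le 2 u(x)$.

Cut each maximal run of free steps greedily into strings on which the sum of $\theta^{*}$ is at most $\epsilon_{0}$. Consecutive strings share one cube.
Except for the last string of a run, each string has sum greater than $3 \epsilon_{0}/4$.
Since $\sum_{Q_{i} \ni x} \theta^{*}(Q_{i}) \le C \Lambda$, there are at most $C \Lambda$ strings.
Apply Lemma \ref{lem:harnack}(ii) to the strings and (i) to the other steps. This gives
\[
u(x) \ge e^{- C \Lambda} \med(Q_{i}) \quad (0 \le i \le k).
\]
More than half of $Q_{k}$ lies in $\Omega$, so \eqref{eqn:lower} follows.

For \eqref{eqn:torsion}, take $r = R/2$. Then $\sum_{i} \ell(Q_{i}) \ge cR$.
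The cubes containing $x$ have distinct sizes, and there are at most $C \Lambda$ others.
Hence $\ell(Q_{i}) \ge cR/\Lambda$ for some $i$. Apply Lemma \ref{lem:harnack}(iii) to this cube.
\end{proof}

\section{Upper bounds for solutions vanishing on the boundary}\label{sec:upper}

We now prove the converse: if a solution is not too small at $x$, then a cheap curve starts at $x$.

\begin{theorem}\label{thm:upper}
Let $x \in \Omega$, and let $D$ be open with $B(x, r) \subset D \subset B(x, R)$.
Let $u \in \Sub(D)$ and $u(x) > 0$.
Then there is a curve $\gamma$ in $\Omega$ from $x$ to a point within distance $r$ of $\R^{n} \setminus D$ such that
\[
\W_{R}(\gamma) \le C \log \frac{2R}{r \, u(x)}.
\]
In particular, every $u \in \Sub(B(x, R))$ satisfies
\begin{equation}\label{eqn:upper}
u(x) \le C \exp(- c \, \E(x, R/2)).
\end{equation}
\end{theorem}

The proof uses two lemmas about the weight
\[
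\sigma(y) := \sup \{ \ell(Q)^{-1} \colon Q \in \D_{R} \text{ is thick and } y \in 4B_{Q}^{*} \},
\qquad \sup \emptyset := 0.
\]
This weight is lower semicontinuous, and $\sigma \le C/\delta$ in $\Omega$.

\begin{lemma}\label{lem:hardy}
For every $\epsilon \in (0, 1)$ and $\varphi \in W_{0}^{1,p}(\Omega)$,
\[
\int_{\Omega} |\varphi|^{p} \sigma^{p} \, dy \le C_{\epsilon} \int_{\Omega} |\nabla \varphi|^{p} \, dy.
\]
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is Lipschitz with compact support in $\Omega$.
By monotone convergence, we may also restrict the supremum defining $\sigma$ to a finite family $\mathcal{F}$ of thick cubes.
Write $4B_{Q}^{*} = B(y_{Q}, r_{Q})$ and put $\chi_{Q}(y) = (1 - |y - y_{Q}|/r_{Q})_{+}^{p}$.

Recall that $\int_{0}^{1} |v|^{p} \, dt \le p^{p} \int_{0}^{1} |v'|^{p} (1 - t)^{p} \, dt$ when $v(0) = 0$.
Apply this along the radii of $4B_{Q}^{*}$ to the product of $\varphi$ and a cutoff which vanishes on $B_{Q}^{*}$ and equals $1$ outside $2B_{Q}^{*}$.
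Together with \eqref{eqn:poincare} for $B_{Q}^{*}$, this gives
\begin{equation}\label{eqn:local_hardy}
\ell(Q)^{-p} \int_{4B_{Q}^{*}} |\varphi|^{p} \, dy \le C_{\epsilon} \int |\nabla \varphi|^{p} \chi_{Q} \, dy \quad (Q \in \mathcal{F}).
\end{equation}

Let $H_{k}$ be the sum of $\chi_{Q}$ over $Q \in \mathcal{F}$ with $\ell(Q) \ge 2^{-k}$, and let $H$ be the sum over all of $\mathcal{F}$.
The balls of one generation have bounded overlap. Hence
\[
0 \le H_{k} - H_{k-1} \le C, \qquad |\nabla H_{k}| \le C 2^{k}, \qquad |\nabla H| \le C \sigma \quad \text{a.e.}
\]
In particular, $H_{k}$ has bounded oscillation on $4B_{Q}^{*}$ when $\ell(Q) = 2^{-k}$.
Also $H = H_{k}$ on $\{ \sigma = 2^{k} \}$.
For $0 < b \le 1$, it follows from \eqref{eqn:local_hardy} that
\[
\begin{split}
\int |\varphi|^{p} \sigma^{p} e^{bH} \, dy
& \le \sum_{k} \sum_{Q \in \mathcal{F}, \ \ell(Q) = 2^{-k}} 2^{kp} \int_{4B_{Q}^{*}} |\varphi|^{p} e^{b H_{k}} \, dy
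\\
& \le C_{\epsilon} \int |\nabla \varphi|^{p} \sum_{k} (H_{k} - H_{k-1}) e^{b H_{k-1}} \, dy
\le \frac{C_{\epsilon}}{b} \int |\nabla \varphi|^{p} e^{bH} \, dy.
\end{split}
\]
Replacing $\varphi$ by $\varphi e^{-bH/p}$, we get
\[
\int |\varphi|^{p} \sigma^{p} \, dy \le \frac{C_{\epsilon}}{b} \int |\nabla \varphi|^{p} \, dy + C_{\epsilon} b^{p-1} \int |\varphi|^{p} \sigma^{p} \, dy.
\]
Since $p > 1$, the last term can be absorbed when $b$ is small.
\end{proof}

For the rest of this section, $\epsilon$ is the number $\epsilon_{1}$ of Proposition \ref{prop:curve}.

\begin{lemma}\label{lem:agmon}
Let $u \in \Sub(D)$. Let $0 \le \eta \in C_{c}^{\infty}(D)$ be supported in a ball of radius $T$ and equal to $1$ on an open set $G$.
Let $S \subset \Omega \cap G$ be measurable with $\int_{S} u^{p} \, dy > 0$.
Then some rectifiable curve $\gamma \subset \Omega \cap \cl{G}$ from $S$ to $\partial G$ satisfies
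\[
\int_{\gamma} \sigma \, ds \le C \log \left( 2 + \frac{T^{p} \int u^{p} |\nabla \eta|^{p} \, dy}{\int_{S} u^{p} \, dy} \right).
\]
\end{lemma}

\begin{proof}
Let $d(y) \in [0, \infty]$ be the infimum of $\int_{\gamma} \sigma \, ds$ over rectifiable curves in $\Omega$ from $S$ to $y$.
Take a finite $\Lambda \ge 0$ such that $d \ge \Lambda$ on $\Omega \setminus G$, and put $w = \exp(b (\Lambda - d)_{+})$ with $b > 0$.
Then $w$ is bounded and locally Lipschitz in $\Omega$, and $|\nabla w| \le b \sigma w$ a.e.
Moreover, $w = e^{b \Lambda}$ on $S$, and $w = 1$ where $\nabla \eta \neq 0$.

By Lemma \ref{lem:hardy}, multiplication by $w \eta$ or $(w \eta)^{p}$ is bounded on $W_{0}^{1,p}(\Omega \cap D)$.
So $u w \eta$ and $u (w \eta)^{p}$ belong to this space. Testing with the latter gives
\[
\begin{split}
\int |\nabla (u w \eta)|^{p} \, dy
& \le C \int u^{p} |\nabla (w \eta)|^{p} \, dy
\\
& \le C b^{p} \int (u w \eta)^{p} \sigma^{p} \, dy + C \int u^{p} |\nabla \eta|^{p} \, dy.
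\end{split}
\]
For small $b = b(n, p, L)$, Lemma \ref{lem:hardy} absorbs the first term on the right. By the Poincar\'e inequality,
\[
e^{b p \Lambda} \int_{S} u^{p} \, dy \le C T^{p} \int u^{p} |\nabla \eta|^{p} \, dy.
\]
This bounds every admissible $\Lambda$, and hence it bounds $\inf_{\Omega \setminus G} d$.
Take an almost minimizing curve and stop it when it first meets $\partial G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $\Lambda = \log(2R/(r u(x)))$, $B_{j} = B(x, 2^{j})$ and $M_{j} = \sup_{B_{j}} u$.
Fix $q = q(n) \ge 5$ so that $B_{Q}^{*} \subset B_{j+q-2}$ whenever $Q$ meets $B_{j+1}$ and $\ell(Q) \le 2^{j+3}$.
Let $j_{1}$ be the largest integer with $2^{j_{1} + q} \le r/2$.
For $j \le j_{1}$, set $h_{j} = \log(M_{j+q}/M_{j})$.
Telescoping and Lemma \ref{lem:growth} give
\begin{equation}\label{eqn:h}
\sum_{j \le j_{1}} h_{j} \le q \log \frac{1}{u(x)}, \qquad \theta(B_{j+q-2}) \le C h_{j}.
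\end{equation}
In particular,
\begin{equation}\label{eqn:Wx}
\W_{R}(\{ x \}) \le C \Lambda.
\end{equation}

\emph{Step 1: calm scales.}
We shall choose first a large constant $A$ and then a small $\tau \in (0, 1)$.
Call $j \le j_{1}$ \emph{calm} if $h_{j} \le \tau$, and put
\[
S_{j} := \{ y \in \Omega \cap B_{j+1} \colon \sigma(y) \le A 2^{-j} \}.
\]
Let $j$ be calm. Then $M_{j+2} \le e M_{j}$.
Lemma \ref{lem:growth}, Lemma \ref{lem:hardy} and the Caccioppoli inequality give
\[
\int_{B_{j+1}} u^{p} \, dy \ge c M_{j}^{p} 2^{jn},
\qquad
\int_{\Omega \cap B_{j+1}} u^{p} \sigma^{p} \, dy \le C M_{j}^{p} 2^{j(n-p)}.
\]
Hence, for $A \ge A_{0}(n, p, L)$,
\begin{equation}\label{eqn:S}
\int_{S_{j}} u^{p} \, dy \ge c M_{j}^{p} 2^{jn},
\end{equation}
with $c$ independent of $A$ and $\tau$.

Let $Q$ contain a point of $S_{j}$.
If $\ell(Q) < 2^{j}/A$, then $Q$ is thin by the definition of $\sigma$.
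If $2^{j}/A \le \ell(Q) \le 2^{j+3}$, then $\theta^{*}(Q) \le C_{A} \tau$ by \eqref{eqn:compare} and \eqref{eqn:h}.
We choose $\tau$ so that $C_{A} \tau \le \epsilon$. Then:
\begin{equation}\label{eqn:calm}
\text{if $j$ is calm, no thick cube of side at most $2^{j+3}$ meets $S_{j}$.}
\end{equation}
So any two points of $S_{j}$ are linked.
If $j + 1$ is calm too, each point of $S_{j}$ is linked to each point of $S_{j+1}$.

\emph{Step 2: crossing the other scales.}
For $j \le i \le j_{1}$, let $N(j, i)$ be the number of calm indices in $(j, i]$, and put
\[
P(j, i) := \sum_{j < k \le i} \bigl( h_{k} + \mathbf{1}_{\{ k \text{ is not calm} \}} \bigr).
\]
Let $j < j_{1}$ be calm, and suppose that $j + 1$ is not calm.
Then $P(j, i) \ge 1$ for $i > j$.
Suppose also that $N(j, i) \ge P(j, i)$ for some $i \in (j, j_{1}]$.
We claim that there are a calm index $k \ge j + 2$ and a curve $\gamma \subset \Omega \cap D$ from $S_{j}$ to $S_{k} \setminus B_{k}$ with
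\begin{equation}\label{eqn:piece}
\int_{\gamma} \sigma \, ds \le C P(j, k).
\end{equation}

Take the smallest such $i$ and put $N = N(j, i) \ge 1$. We have
\[
i - j \le N + P(j, i) \le 2N,
\qquad
\log \frac{M_{i+2}}{M_{j}} \le h_{j} + P(j, i) \le 2N.
\]
Apply Lemma \ref{lem:agmon} with $S = S_{j}$, $G = B_{i+1}$ and a standard cutoff in $B_{i+2}$.
By \eqref{eqn:S}, we get a curve $\gamma$ from $S_{j}$ to $\partial B_{i+1}$ with $\int_{\gamma} \sigma \, ds \le C_{1} N$.
The constant $C_{1}$ is independent of $A$ and $\tau$, and we now fix $A = \max\{ A_{0}, 2 C_{1} \}$.

At least $N/2$ calm indices $k \in (j, i]$ satisfy $N(j, k) \ge N/2$.
The curve crosses each of the disjoint annuli $B_{k+1} \setminus \cl{B_{k}}$ belonging to these indices.
In one of them, its $\sigma$-length is at most $2 C_{1}$, while its Euclidean length is at least $2^{k}$.
So $\gamma$ meets $S_{k} \setminus B_{k}$, and we stop it there.
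If $k < i$, the minimality of $i$ gives $P(j, k) > N(j, k) \ge N/2$.
If $k = i$, it gives $N \le N(j, i-1) + 1 \le 2 P(j, i)$.
This proves \eqref{eqn:piece}.

\emph{Step 3: a linked sequence.}
Since $u$ is continuous at $x$, every sufficiently negative $j$ is calm and satisfies $x \in S_{j}$.
Start at $x$ with such a $j$.
Suppose that we have reached a point of $S_{j}$, where $j$ is calm.
If $j < j_{1}$ and $j + 1$ is calm, pass to a point of $S_{j+1}$.
If Step 2 applies, pass to the initial point of its curve and follow that curve to $S_{k}$.

After finitely many moves, neither case applies. Then
\[
j_{1} - j \le N(j, j_{1}) + P(j, j_{1}) \le 2 P(j, j_{1}) \le C \Lambda,
\]
where we used \eqref{eqn:h} and the fact that $h_{k} > \tau$ when $k$ is not calm.
Apply Lemma \ref{lem:agmon} once more, with $S = S_{j}$, $T = R$, $|\nabla \eta| \le C/r$ and
\[
G = \{ z \colon \dist(z, \R^{n} \setminus D) > r/2 \}.
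\]
By \eqref{eqn:S}, we get a curve of $\sigma$-length at most $C \Lambda$ from $S_{j}$ to a point $y \in \partial G$.
Pass to its initial point and follow it.

The intervals $(j, k]$ used in Step 2 are disjoint.
By \eqref{eqn:h} and \eqref{eqn:piece}, all the curves together have $\sigma$-length at most $C \Lambda$.
Sampling each curve finely, we obtain a sequence of consecutively linked points in $\Omega \cap D$ from $x$ to $y$.

\emph{Step 4: counting thick cubes.}
Let $Q$ be a thick cube containing a point of this sequence.
If the point lies in $S_{j}$ for a calm $j$, then $\dist(x, Q) \le \ell(Q)$ by \eqref{eqn:calm}.
Otherwise the point lies on one of the curves $\gamma$.
This curve starts in some $B_{j+1}$ and ends outside $B_{j+2}$, so $\dist(x, \gamma) \le \diam \gamma$.
Thus, if $\gamma \subset 4B_{Q}^{*}$, we again have $\dist(x, Q) \le C \ell(Q)$.
By Lemma \ref{lem:dilation} and \eqref{eqn:Wx}, at most $C \Lambda$ thick cubes are this close to $x$.

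If $\gamma$ meets $Q$ and leaves $4B_{Q}^{*}$, its length inside $4B_{Q}^{*}$ is at least $\ell(Q)$.
The number of such thick cubes is at most
\[
\int_{\gamma} \sum_{Q \text{ thick}} \ell(Q)^{-1} \mathbf{1}_{4B_{Q}^{*}} \, ds \le C \int_{\gamma} \sigma \, ds.
\]
Altogether, at most $C \Lambda$ thick cubes contain a point of the sequence.

Proposition \ref{prop:chain} now gives a chain from $x$ of cost at most $C \Lambda$ whose last cube lies in $B(y, r/2)$.
Proposition \ref{prop:curve} and \eqref{eqn:Wx} turn it into the required curve.
For \eqref{eqn:upper}, take $D = B(x, R)$ and $r = R/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function defining $\omega(x, R)$ belongs to $\Sub(B(x, R))$, so the upper bound is \eqref{eqn:upper}.
Extended by $1$ outside $B(x, 2R)$, it is a continuous supersolution in $\Omega$.
Given a curve in $\Omega$ from $x$ to $\partial B(x, 3R)$, stop it at its first point on that sphere.
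Then \eqref{eqn:lower}, with radii $3R$ and $R$, gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:green}]
The function $g$ is a continuous supersolution in $\Omega$. So \eqref{eqn:lower} with $y = x_{0}$ gives one inequality.

For the other, note that a cube $Q$ which meets $F := \cl{B(x_{0}, 2r)}$ and has $\theta(Q) > 0$ satisfies $\ell(Q) \ge cr$.
Hence $\W_{R}(F) \le C \log(R/r)$. This settles the case $x \in F$.
If $x \notin F$, apply Theorem \ref{thm:upper} to $g$ with $D = B(x, R) \setminus \cl{B(x_{0}, r)}$.
The resulting curve lies in $\Omega$, so it must end in $F$. Join its endpoint to $x_{0}$ by a segment.
\end{proof}

\section{H\"older regularity and H\"older solvability}\label{sec:holder}

In this section $\Omega$ is bounded, and constants may depend on $\Omega$ and on the data.
For $0 < \kappa < 1$, put $\Phi(s) = \min\{ s^{1-\kappa}, s^{1+\kappa} \}$.
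We call $\nu$ \emph{admissible} if it satisfies \eqref{eqn:interior} and, for some $\kappa$ and $C$,
\begin{equation}\label{eqn:admissible}
|\nu|(K) \le C R^{\kappa} \Phi(\cp(K, \Omega))
\end{equation}
whenever $B$ is a ball of radius $R \le 2 \diam \Omega$ meeting $\partial \Omega$ and $K \subset \Omega \cap B$ is compact.
The same bound then holds for open subsets of $\Omega \cap B$.

\begin{theorem}\label{thm:modulus}
Let $\nu$ be admissible and let $f \in C(\partial \Omega)$.
Then $- \dv \A(\cdot, \nabla u) = \nu$ has a bounded weak solution $u \in W^{1,p}_{\loc}(\Omega) \cap C(\Omega)$ such that
\begin{equation}\label{eqn:modulus}
|u(x) - f(\xi)| \le \osc_{\partial \Omega \cap B(x, R)} f + C e^{- c \, \E(x, R/2)} + C R^{\kappa/p}
\end{equation}
for all $x \in \Omega$, $\xi \in \partial \Omega$ and $|x - \xi| < R \le 2 \diam \Omega$. If $\nu = 0$, then $u = Hf$.
\end{theorem}

\begin{proof}
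We use the following form of Stampacchia's lemma.
Let $y$ be a finite nonincreasing nonnegative function such that
\begin{equation}\label{eqn:iteration}
y(t + s) \le b s^{-\beta} \Phi(y(t)) \quad (t \ge t_{0}, \ s > 0).
\end{equation}
If $y(t) \le 2^{k}$ with $k \in \mathbb{Z}$, then $y(t + s_{k}) \le 2^{k-1}$ for $s_{k} = (2b \, 2^{-\kappa |k|})^{1/\beta}$.
Summing over $k$, we find $y(t_{0} + C_{\kappa, \beta} b^{1/\beta}) = 0$.
Only values of $t + s$ up to this point are used.

\emph{Step 1: a uniform bound.}
Assume first that $f$ is Lipschitz and that $\nu$ has compact support in $\Omega$.
Then $\nu \in (W_{0}^{1,p}(\Omega))^{*}$, and there is a solution $u \in f + W_{0}^{1,p}(\Omega)$ which is continuous in $\Omega$; see \cite[Section 2]{H23}.
For $t \ge t_{0} := 1 + \max_{\partial \Omega} f$, test the equation with $\min\{ (u - t)_{+}, s \}$.
This shows that $y(t) = \cp(\{ u > t \}, \Omega)$ satisfies \eqref{eqn:iteration} with $\beta = p - 1$ and $b = C$.
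The same argument applies to $-u$.
Hence $|u| + \max_{\partial \Omega} |f| \le C_{0}$, where $C_{0} \ge 1$ depends on the data only through $\max_{\partial \Omega} |f|$ and the constants in \eqref{eqn:admissible}.

\emph{Step 2: the boundary estimate.}
Put $B = B(x, R)$ and $U = (u - \sup_{\partial \Omega \cap B} f)/C_{0}$.
Then $U \le 1$ and $- \dv \A_{u}(\cdot, \nabla U) \le |\nu|$.
Let $h \in U_{+} + W_{0}^{1,p}(\Omega \cap B)$ solve $\dv \A_{u}(\cdot, \nabla h) = 0$ in $\Omega \cap B$.
Then $h \in \Sub(B)$ for the operator $\A_{u}$, so $h$ satisfies \eqref{eqn:upper}.

Let $\tau > 0$. For $1 \le t \le 3$, put
\[
w_{t} := (U - t(h + \tau))_{+} \in W_{0}^{1,p}(\Omega \cap B), \qquad O_{t} := \{ w_{t} > 0 \}.
\]
Test the equations of $U$ and $t(h + \tau)$ with $w_{t} \le 1$. By \eqref{eqn:strong},
\[
\int_{O_{t}} (|\nabla U| + |\nabla h|)^{p-2} |\nabla U - t \nabla h|^{2} \, dy \le C |\nu|(O_{t}).
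\]
Let $t + s \le 3$ and $t' = t + s/2$. We use this estimate for both $t$ and $t'$, together with the elementary inequality
\[
s (|\nabla U| + |\nabla h|) \le C (|\nabla U - t \nabla h| + |\nabla U - t' \nabla h|).
\]
It follows that $\int |\nabla w_{t'}|^{p} \, dy \le C s^{-2} |\nu|(O_{t})$.
Moreover, $w_{t'} \ge s \tau/2$ on $O_{t+s}$.
Hence $y(t) = \cp(O_{t}, \Omega)$ is finite for $t \ge 2$ and satisfies \eqref{eqn:iteration} on $[2, 3]$, with $\beta = p + 2$ and $b = C \tau^{-p} R^{\kappa}$.

Take $\tau = C' R^{\kappa/p}$ with $C'$ large. Then $y(3) = 0$, so the open set $O_{3}$ is empty.
Thus $U(x) \le 3 (h(x) + \tau)$.
Together with the same bound for $-u$, this proves \eqref{eqn:modulus}.

\emph{Step 3: approximation.}
In general, let $u_{k}$ be the solution with data $\mathbf{1}_{\{ \delta > 1/k \}} \nu$ and Lipschitz functions $f_{k}$ that converge uniformly to $f$ on $\partial \Omega$.
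The estimates above are uniform in $k$.
By \eqref{eqn:interior} and the interior H\"older estimate (see \cite[Section 2]{H23} or \cite{MZ}), there is $\alpha_{0} > 0$ such that
\begin{equation}\label{eqn:interior_holder}
|u_{k}(x) - u_{k}(x')| \le C \left( \frac{|x - x'|}{\delta(x)} \right)^{\alpha_{0}} \quad (x, x' \in \Omega).
\end{equation}
By this and the Caccioppoli inequality, a subsequence converges to some $u$, locally uniformly and weakly in $W^{1,p}_{\loc}(\Omega)$.
On each compact set the right-hand sides are eventually equal to $\nu$.
Test with $\eta (u_{k} - u)$ for $0 \le \eta \in C_{c}^{\infty}(\Omega)$.
The usual monotonicity argument, as in \cite[Theorem 4.2]{H23}, shows that $u$ solves the equation.
Estimates \eqref{eqn:modulus} and \eqref{eqn:interior_holder} pass to the limit.
\end{proof}

\begin{lemma}\label{lem:admissible}
Every measure satisfying \eqref{eqn:global} is admissible.
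If \eqref{eqn:weak_hardy} holds for all $0 < t < p$, then every measure satisfying \eqref{eqn:interior} is admissible.
\end{lemma}

\begin{proof}
Put $\beta = (\lambda - n + p)/4 > 0$, and fix $q > p$ with $\lambda p/q - n + p \ge 2\beta$.
We use Adams' trace inequality \cite[Section 1.4]{M11}: if $\mu(B(y, t)) \le M t^{\lambda}$ for all balls, then
\[
\| \varphi \|_{L^{\rho}(\mu)}^{p} \le C r^{\lambda p/\rho - n + p} \int |\nabla \varphi|^{p} \, dy
\qquad (\rho \in \{ p, q \})
\]
for smooth $\varphi$ supported in a ball of radius $r$.
Let $K$ be as in \eqref{eqn:admissible}, and write $k = \cp(K, \Omega)$.

Under \eqref{eqn:global}, we have $|\nu|(K) \le C k^{q/p}$ and $|\nu|(K) \le C R^{\lambda}$.
Weighted geometric means of these two bounds give \eqref{eqn:admissible}.

In the second case, apply the trace inequality on Whitney balls, after a cutoff, and add the results.
Using \eqref{eqn:weak_hardy} with $t = p - \beta$, we get
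\[
\left( \int_{\{ \delta < s \}} |\varphi|^{\rho} \, d|\nu| \right)^{p/\rho}
\le C \int_{\{ \delta < Cs \}} \delta^{2\beta} \left( |\nabla \varphi|^{p} + \frac{|\varphi|^{p}}{\delta^{p}} \right) dy
\le C s^{\beta} \int_{\Omega} |\nabla \varphi|^{p} \, dy
\]
for $\varphi \in C_{c}^{\infty}(\Omega)$.
Since $K \subset \{ \delta < 2R \}$, this gives $|\nu|(K) \le C R^{\beta} \min\{ k, k^{q/p} \}$, which suffices for $k \le 1$.
For $0 < s \le 1$, we also have
\[
|\nu|(K) \le C s^{\beta} k + |\nu|(\{ \delta \ge s \}) \le C s^{\beta} k + C s^{-n}.
\]
If $k \ge 1$, the choice $s = k^{-1/(n + \beta)}$ gives $|\nu|(K) \le C k^{n/(n + \beta)}$.
The geometric mean of this bound and $C R^{\beta} k$ proves \eqref{eqn:admissible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
If \eqref{eqn:point} holds, apply \eqref{eqn:modulus} with $\nu = 0$ and $R = 2 |x - \xi|^{a}$.

Conversely, let $\xi$ be H\"older regular. Put $f = |\cdot - \xi|$ and $u = Hf$, so that $0 \le u(x) \le C |x - \xi|^{\alpha}$.
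Let $R_{0} = 2 \diam \Omega$, and let $R$ be small.
Let $v$ be the solution in $B(\xi, R_{0}) \setminus \cl{B(\xi, R/2)}$ with values $0$ on the inner sphere and $R/2$ on the outer sphere. Extend it by these constants.
Then $v \le f$, and $v$ is a subsolution in $B(\xi, R_{0})$. Hence $v \le u$ in $\Omega$.
Also, $v$ is a supersolution outside $\cl{B(\xi, R/2)}$.
The weak Harnack inequality along a chain of $C \log(R_{0}/R)$ balls gives $v \ge c R^{C}$ outside $B(\xi, R)$.

Let $d = |x - \xi| \le R$.
If $|x - y| = 3R$, then $B(y, R)$ does not meet $B(\xi, R)$. So \eqref{eqn:lower} yields
\[
C d^{\alpha} \ge u(x) \ge c R^{C} e^{- C \E(x, 3R)}.
\]
With $R = d^{a}/3$, we obtain $C \E(x, d^{a}) \ge (\alpha - Ca) \log(1/d) - C$ for small $d$.
This gives \eqref{eqn:point} when $a$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solvability}]
The implications (c)$\Rightarrow$(b) and (c$'$)$\Rightarrow$(b$'$) are immediate, since $\delta^{-t} m$ satisfies \eqref{eqn:interior} with $\lambda = n - t$.

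Assume (b). The solution satisfies $0 \le u \le C \delta^{\alpha}$.
By \eqref{eqn:torsion} with $R = \delta(x)^{a}$,
\[
C \E(x, \delta(x)^{a}) \ge \left( \alpha - \frac{a p}{p - 1} \right) \log \frac{1}{\delta(x)} - C.
\]
This gives (a) when $a$ is small.
If (b$'$) holds, then so does (b), and hence (a).
Moreover, applying \eqref{eqn:log} to $1 + u$, where $u$ is the solution for $\nu = \delta^{-t} m$, gives \eqref{eqn:weak_hardy}. So (a$'$) holds.

It remains to prove (a)$\Rightarrow$(c) and (a$'$)$\Rightarrow$(c$'$).
In both cases $\nu$ is admissible by Lemma \ref{lem:admissible}.
Let $u$ be given by Theorem \ref{thm:modulus}, and let $\xi_{x}$ be a boundary point nearest to $x$.
Take $R = 2 \delta(x)^{a}$ in \eqref{eqn:modulus} when $\delta(x)$ is small, and use the boundedness of $u$ otherwise.
For some $\alpha > 0$, we obtain
\[
|u(x) - f(\xi_{x})| \le C \delta(x)^{\alpha} \quad (x \in \Omega).
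\]
In particular, $u$ attains the boundary values $f$.

Let $x, x' \in \Omega$ with $\delta(x) \ge \delta(x')$.
If $|x - x'| \le \delta(x)^{2}$, then \eqref{eqn:interior_holder} gives $|u(x) - u(x')| \le C |x - x'|^{\alpha_{0}/2}$.
Otherwise $\delta(x)$, $\delta(x')$ and $|\xi_{x} - \xi_{x'}|$ are all at most $C |x - x'|^{1/2}$.
The last display and the H\"older continuity of $f$ then bound $|u(x) - u(x')|$ by a constant times a positive power of $|x - x'|$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $\Omega$ be bounded and satisfy \eqref{eqn:CDC}.
Every cube $Q \ni x$ with $\ell(Q) \ge C \delta(x)$ has $\theta(Q) \ge c$.
Hence $\E(x, R) \ge c \log(R/\delta(x)) - C$, and condition (a) holds.
For small $\epsilon$ and large $R$ we also have $\sigma \ge c/\delta$, so Lemma \ref{lem:hardy} is the Hardy inequality of \cite{An, Le, Wa}.
Thus (a$'$) holds, and we recover the H\"older solvability proved in \cite{H23}.
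\end{example}

The next example shows that the sizes of the densities at a point cannot decide its H\"older regularity.

\begin{example}\label{exa:spheres}
Let $r_{k} = 2^{-2^{k}}$ for $k \ge 2$, and let $0 < h_{k} \le r_{k}/2$.
Remove from the unit ball the origin and the perforated spheres
\[
\Sigma_{k} = \partial B(0, r_{k}) \setminus B(r_{k} e_{1}, h_{k}).
\]
Let $\Omega_{1}$ be the domain obtained with $h_{k} = r_{k}/2$, and let $\Omega_{2}$ be the domain obtained with $h_{k} = r_{k}^{2}$.

Each $\Sigma_{k}$ contains a hemisphere.
So, for $r_{k} \le t < r_{k-1}$ and in both domains, $\theta(B(0, t))^{p-1}$ is comparable to $t^{p-n} \cp(\cl{B(0, r_{k})}, B(0, 2t))$.
In particular, $\theta(B(0, t)) \le C/\log(2t/r_{k})$, and
\begin{equation}\label{eqn:loglog}
\int_{r}^{1} \theta(B(0, t)) \, \frac{dt}{t} \le C \left( \log \log \frac{1}{r} \right)^{2}
\end{equation}
for small $r$. Thus \eqref{eqn:density} and \eqref{eqn:CDC} fail for both domains.

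In $\Omega_{1}$, we have $\delta(t e_{1}) \ge ct$ for $0 < t \le 1/2$.
From $x = r e_{1}$, we can escape along the positive axis.
Every cube $Q$ with $\theta(Q) > 0$ on this route has side at least $cr$ and lies within $C \ell(Q)$ of the origin.
By \eqref{eqn:loglog}, $\E(x, 1/4) \le C (\log \log (1/r))^{2}$.
So the origin is not H\"older regular for any operator satisfying \eqref{eqn:structure}.

In $\Omega_{2}$, condition (a$'$) holds.
To see this, note that $\theta(B(\xi, t)) \ge c$ for $\xi \in \Sigma_{k}$ and $t \le r_{k}$, because $p > 1$.
It suffices to check (a) near the origin.
Let $r_{k+1} \le |x| < r_{k}$ and $\delta = \delta(x)$.
If $\delta \le r_{k+1}^{2}$, the cubes containing $x$ with sides between $C \delta$ and $\delta^{1/2}$ have $\theta \ge c$.
Otherwise $\delta > r_{k}^{4}$, and every curve from $x$ to $\partial B(x, \delta^{1/8})$ passes through the hole in $\Sigma_{k}$.
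The cubes containing the point of passage, with sides between $C r_{k}^{2}$ and $r_{k}$, have $\theta \ge c$.
In both cases,
\[
\E(x, \delta^{1/8}) \ge c \log(1/\delta) - C.
\]
This proves (a).
For \eqref{eqn:weak_hardy}, use Lemma \ref{lem:hardy} on the set $\{ \delta(x) \le |x|/4 \}$, where $\sigma \ge c/\delta$.
On the rest of $\Omega_{2}$, use $\delta^{-t} \le C |x|^{-t}$ and the H\"older and Sobolev inequalities.

Consequently, on $\Omega_{2}$ problem \eqref{eqn:DE} is H\"older solvable for every operator satisfying \eqref{eqn:structure}, every measure satisfying \eqref{eqn:interior} and every H\"older continuous $f$.
\end{example}

\end{document}
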